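\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Hilbert number of piecewise Hamiltonian systems]{No polynomial bound for the Hilbert number of piecewise Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C07, 34A36. Secondary: 37G15, 34C29}
\keywords{Piecewise Hamiltonian system, crossing limit cycle, Hilbert number, first order averaging, Newton polygon}

\begin{document}

\begin{abstract}
We consider planar systems formed by two polynomial Hamiltonian vector fields of degree $n$ separated by a straight line. We prove that their maximal number of crossing limit cycles grows faster than every power of $n$. The published lower bound has order $n\log n$. The limit cycles form one nest and are detected by the first averaged function of a period annulus perturbed by a constant vector. Hence the infinitesimal Hilbert problem has no polynomial bound in this class either. The proof combines the recent disproof of the $\tau$-conjecture for Newton polygons with an amplification that makes it usable when all transition maps are algebraic.
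\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

The Hilbert number $H(n)$ is the supremum of the number of limit cycles of planar polynomial vector fields of degree at most $n$. Its finiteness has been announced in \cite{OAI}, and Smale \cite{Sma} asked whether it is bounded by a power of $n$. Christopher and Lloyd \cite{CL} gave a lower bound of order $n^2\log n$. Recently Liu, Qin and Sun \cite{LQS} reached order $n^{2.22}$, and Lundberg \cite{Lun} reached order $n^4$.

This paper concerns the same question for piecewise vector fields
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases}Z^+(x,y),& y>0,\\ Z^-(x,y),& y<0,\end{cases}
\end{equation}
with $Z^\pm$ polynomial and with Filippov's convention \cite{Fil} on $\Sigma=\{y=0\}$. A point of $\Sigma$ is a \emph{crossing point} if the second components of $Z^+$ and $Z^-$ are nonzero and of the same sign there. A \emph{crossing limit cycle} is an isolated periodic orbit that meets $\Sigma$, and does so only at crossing points. Let $H_p^c(n)$ be the supremum of their number in degree at most $n$. Let $\widehat H_p^c(n)\le H_p^c(n)$ be the same supremum when $Z^+$ and $Z^-$ are both Hamiltonian, and let $\widehat M_p^c(n)$ be the supremum of the number that can bifurcate, in this class, from one singular point.

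Most results concern low degrees. Xu and Yu \cite{XY} obtained the sharp bound $H_p^c(1)\le3$. Da Cruz, Novaes and Torregrosa \cite{CNT} applied averaging of first and second order to quadratic isochronous centers and reported $H_p^c(2)\ge16$, four times the number known in the smooth case. Their work raises the question of how many limit cycles a line of discontinuity can create.

Piecewise Hamiltonian systems isolate this effect, because neither piece has a limit cycle of its own. Their periodic orbits are made of algebraic arcs and are found by solving polynomial equations. Li and Llibre \cite{LL} showed that at most $n^2/2$ of their limit cycles meet $\Sigma$ in exactly two points. Ascoli and Novaes \cite{AN} proved that $\widehat H_p^c(n)$ grows at least like $n\log n$. We show that no polynomial upper bound exists, already for the family
\begin{equation}\label{eq:main}
Z^\pm_\e(x,y)=\big(1+y,\ \e-(V^\pm)'(x)\big),\qquad H^\pm_\e(x,y)=y+\frac{y^2}{2}+V^\pm(x)-\e x .
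\end{equation}
It describes a particle under a constant force $\e$, whose potential switches between $V^+$ and $V^-$ when its velocity passes through $1$.

\begin{thm}\label{thm:Main}
For every $c>0$ and every sufficiently large $n$, there are even real polynomials $V^\pm$ of degree at most $n+1$ such that system \eqref{eq:main} has the following properties.
\begin{enumerate}[(i)]
\item $Z_0$ has an annulus of crossing periodic orbits on which the first averaged function has more than $n^c$ simple zeros.
\item For $|\e|>0$ small, $Z_\e$ has more than $n^c$ nested hyperbolic crossing limit cycles.
\end{enumerate}
\end{thm}

\begin{cor}\label{co:Main}
Each of $\widehat M_p^c(n)$, $\widehat H_p^c(n)$ and $H_p^c(n)$ grows faster than every power of $n$.
\end{cor}

Statement (i) concerns the piecewise version of the infinitesimal Hilbert problem. For a smooth Hamiltonian system the first averaged function is an Abelian integral. Its number of zeros has an explicit upper bound \cite{BNY}, and to our knowledge no superpolynomial example exists in the literature. Table~\ref{ta:1} collects the bounds.

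\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Class & Earlier lower bound & This paper\\
\hline
Polynomial & order $n^4$ \cite{Lun} & \\
\hline
Piecewise polynomial & order $n^4$, from \cite{Lun} & $n^c$ for every $c$\\
\hline
Piecewise Hamiltonian & order $n\log n$ \cite{AN} & $n^c$ for every $c$\\
\hline
\end{tabular}\vspace{3mm}
\end{center}
\caption{Lower bounds for Hilbert numbers in large degree $n$.}\label{ta:1}
\end{table}

The proof starts from expressions
\begin{equation}\label{eq:f}
f(X,Y)=\sum_{i=1}^k\prod_{j=1}^m f_{ij}(X,Y),\qquad\text{each $f_{ij}$ having at most $t$ monomials.}
\end{equation}
Koiran, Portier, Tavenas and Thomass\'e \cite{KPTT} conjectured that the number of vertices of the Newton polygon of $f$ is bounded by a polynomial in $kmt$. This was disproved in the preprint \cite{Tau}, which is the only nonelementary result that we use. Theorem~\ref{thm:Main} follows from it and from the next statement, whose proof is self-contained.

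\begin{thm}\label{thm:Transfer}
Let the $f_{ij}$ in \eqref{eq:f} be real Laurent polynomials, and assume that the Newton polygon of $f$ has at least $2r+2$ vertices, with $r\ge2$. Then the conclusion of Theorem~\ref{thm:Main} holds for every
\[
c<\frac{\log r}{6\log(64\,kmt)} .
\]
\end{thm}

The main difficulty is that the degree of $f$ is not controlled by $k$, $m$ and $t$. A general polynomial system produces any power $x^\lambda$ by passing near one saddle. The transition maps of a piecewise Hamiltonian system are algebraic, of degree bounded in terms of $n$, so large exponents are not free. We therefore do not insert $f$ into a vector field directly. We use its Newton polygon to build an expanding map with $r$ branches, and we approximate the exponential of the $j$th iterate by an arithmetic formula whose exponents have only $O(j)$ digits.

Three ingredients come from elsewhere. Multiplying zeros by iterating one fixed template, within compositions of simple maps, is the principle of \cite{LQS}, where arbitrary real powers are available. The passage from Newton polygons to real roots, in a different form, is due to Hrube\v s \cite{Hru}. The evaluation of formulas by commutators goes back to Ben-Or and Cleve \cite{BC}.

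Our argument gives no explicit superpolynomial rate and no new information in low degree. The singular point in Corollary~\ref{co:Main} is nilpotent, so we make no claim about elementary centers.

Section~\ref{se:2} introduces the tools. Section~\ref{se:3} constructs the oscillating formulas. Section~\ref{se:4} turns them into systems \eqref{eq:main} and proves the main results. The commutator computations are in the Appendix.

\section{Preliminaries}\label{se:2}

We recall first order averaging and the result on Newton polygons. Then we define the two intermediate objects of the proof, formulas and words.

\subsection{First Order Averaging}
Let $Z_0$ have an annulus of crossing periodic orbits, and let $h$ be a coordinate on a transversal segment. The return map of $Z_\e$ is analytic and has the form
\[
\Pi_\e(h)=h+\e\,\mathcal F_1(h)+O(\e^2).
\]
We call $\mathcal F_1$ the \emph{first averaged function}. By the Implicit Function Theorem applied to $(\Pi_\e(h)-h)/\e$, each simple zero of $\mathcal F_1$ gives, for $|\e|>0$ small, a fixed point with $\Pi_\e'\neq1$. This is a \emph{hyperbolic} crossing limit cycle.

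\subsection{Newton Polygons}
The Newton polygon of $f=\sum c_{\alpha\beta}X^\alpha Y^\beta$ is the convex hull of the points $(\alpha,\beta)$ with $c_{\alpha\beta}\ne0$. We use only the negation of the conjecture in \cite{KPTT}, and no further property of the counterexamples.

\begin{thm}[\cite{Tau}]\label{thm:Tau}
For every $C>0$ there are positive integers $k,m,t$ and a polynomial \eqref{eq:f}, with $f_{ij}\in\C[X,Y]$, whose Newton polygon has more than $(2kmt)^C$ vertices.
\end{thm}

\begin{lem}\label{le:real}
The Newton polygon of a complex polynomial \eqref{eq:f} is also that of a polynomial of the same form with real factors and with $k$ replaced by $k(m+1)$.
\end{lem}

\begin{proof}
Multiply $f$ by a constant so that all its nonzero coefficients have nonzero real part. Write $f_{ij}=g_{ij}+\sqrt{-1}\,h_{ij}$ with $g_{ij},h_{ij}$ real, and put $G(z)=\sum_i\prod_j(g_{ij}+zh_{ij})$. As $G$ has degree at most $m$ in $z$, Lagrange interpolation expresses the real part of $f=G(\sqrt{-1})$ as a real linear combination of $G(0),\dots,G(m)$.
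\end{proof}

\subsection{Formulas}
A \emph{formula} is a rooted binary tree whose leaves are monomials $bx^e$, with $b\in\R$ and $e\in\Z$, and whose other nodes are sums, products or quotients. Its \emph{depth} is that of the tree. Its \emph{order} is the largest $|e|$ among the leaves. It is \emph{defined} at $x>0$ if its evaluation involves no division by zero.

\begin{lem}\label{le:division}
Let a formula of depth at most $d$ and order at most $E$ be defined on a set $S\subset(0,\infty)$. Then it equals $P/Q$ on $S$, where $P$ and $Q$ are formulas without quotients, of depth at most $2d$ and order at most $E$, and $Q$ does not vanish on $S$.
\end{lem}

\begin{proof}
For a leaf take $Q=1$. Then use induction and the identities
\[
\frac{P_1}{Q_1}+\frac{P_2}{Q_2}=\frac{P_1Q_2+P_2Q_1}{Q_1Q_2},\qquad
\frac{P_1}{Q_1}\cdot\frac{P_2}{Q_2}=\frac{P_1P_2}{Q_1Q_2},\qquad
\frac{P_1/Q_1}{P_2/Q_2}=\frac{P_1Q_2}{Q_1P_2}.\qedhere
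\]
\end{proof}

\subsection{Words}
Let $p$ be a nonconstant real polynomial of degree at most $3$ with $p'\ge0$ on $\R$. The homeomorphisms $p$ and $p^{-1}$ of $\R$ are called \emph{letters}. If $p'(x)>0$, we say that $p$ is \emph{regular} at $x$ and that $p^{-1}$ is regular at $p(x)$. A \emph{word} is a composition $W=g_L\circ\dots\circ g_1$ of letters. It is regular at $x$ if each $g_i$ is regular at $g_{i-1}\circ\dots\circ g_1(x)$. In that case $W$ is analytic near $x$ and $W'(x)>0$.

A Laurent polynomial $a(x)$ is \emph{attainable with $L$ letters} if there are words $W_\theta$, for $\theta>0$ small, each with at most $L$ letters, such that the following holds on every compact interval $K\subset(0,\infty)$. The word $W_\theta$ is regular on $K$ for $\theta$ small, and
\[
\frac{W_\theta(x)-x}{\theta}\longrightarrow x\,a(x)\quad\text{in } \mathcal C^\infty(K)\text{ as }\theta\to0 .
\]
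The next result is proved in the Appendix.

\begin{prop}\label{pr:attain}
Let $a$ be given by a formula without quotients, of depth at most $d$ and order at most $E$. If $B\ge0$ is an integer with $E+d\le3^B$, then $a$ is attainable with $32\cdot8^d(B+1)^3$ letters.
\end{prop}

\section{Amplification of a Newton polygon}\label{se:3}

In this section $f=\sum c_{\alpha\beta}X^\alpha Y^\beta$ is fixed as in Theorem~\ref{thm:Transfer}. All constants may depend on its representation \eqref{eq:f}, except for
\[
d=\lceil\log_2k\rceil+\lceil\log_2m\rceil+\lceil\log_2t\rceil+3\le\log_2(64\,kmt).
\]
We first define the expanding map. Lemma~\ref{le:step} then computes one step of it in a way that tolerates errors, and Proposition~\ref{pr:formula} iterates that step.

At most two edges of the Newton polygon are vertical. After replacing $Y$ by $1/Y$ if necessary, its upper boundary has at least $r$ edges. Increasing $r$, we may assume that it has exactly $r$. Then the convex function
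\[
T(w)=\max\{\alpha w+\beta:\ c_{\alpha\beta}\ne0\}
\]
has $r$ corners $u_1<\dots<u_r$. Put $u_0=-\infty$ and $u_{r+1}=+\infty$. On $(u_i,u_{i+1})$ the maximum is attained at a single pair $(\alpha_i,\beta_i)$. We write $T_i(w)=\alpha_iw+\beta_i$ and $c_i=c_{\alpha_i\beta_i}$. The integers $\alpha_i$ are strictly increasing.

Fix $\rho>0$ with $3\rho<u_{i+1}-u_i$ for all $i$. Fix $\omega\ge1$ such that $\Omega_0=[-\omega,\omega]$ contains the intervals $[u_i-\rho,u_i+\rho]$, $1\le i\le r$, and fix an integer $\kappa\ge\omega/\rho$. The affine function
\begin{equation}\label{eq:psi}
\psi(v)=\kappa\big(T_i(v)-T_{i-1}(v)\big)=\kappa(\alpha_i-\alpha_{i-1})(v-u_i)
\end{equation}
maps an interval $J_i\subset[u_i-\rho,u_i+\rho]$ increasingly onto $\Omega_0$. This defines $\psi$ on the disjoint union $\Omega_1=J_1\cup\dots\cup J_r$. The domain $\Omega_j\subset\Omega_{j-1}$ of the iterate $\psi^j$ consists of $r^j$ disjoint intervals, and $\psi^j$ maps each of them increasingly onto $\Omega_0$.

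\begin{lem}\label{le:step}
There are integers $A,N_0\ge2$ with the following property. For all integers $N\ge N_0$ and $|\lambda|\le N$ there is a formula in the variable $e^v$, of depth at most $d$ and order at most $AN$, such that, if $v\in\Omega_1$ and each power $e^{\nu v}$ in its leaves is supplied with relative error at most $e^{-AN}$, then no division by zero occurs and the result is $e^{\lambda\psi(v)}$ with relative error at most $e^{-N}$. Each leaf can be taken to be either a constant or a power $e^{\nu v}$.
\end{lem}

\begin{proof}
For integers $M>0$ and $\mu$ define
\begin{align*}
F^\pm_\mu(v)&=f\big(e^{(M+\mu)v\pm2\rho M},\,e^{M+\mu}\big)\\
&=\sum c_{\alpha\beta}\exp\Big(M\big(\alpha(v\pm2\rho)+\beta\big)+\mu(\alpha v+\beta)\Big).
\end{align*}
For $v\in J_i$, the point $v+2\rho$ stays in a compact subset of $(u_i,u_{i+1})$, and $v-2\rho$ stays in a compact subset of $(u_{i-1},u_i)$. So there is $\gamma>0$ such that, at these points, the maximum defining $T$ exceeds all other terms by at least $\gamma$. Hence, for some constant $C_0$,
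\begin{equation}\label{eq:select}
\begin{aligned}
F^+_\mu(v)&=c_i\,e^{MT_i(v+2\rho)+\mu T_i(v)}\big(1+O(e^{-\gamma M+C_0|\mu|})\big),\\
F^-_\mu(v)&=c_{i-1}\,e^{MT_{i-1}(v-2\rho)+\mu T_{i-1}(v)}\big(1+O(e^{-\gamma M+C_0|\mu|})\big).
\end{aligned}
\end{equation}
Fix an integer $A_1\ge\kappa$ with $\gamma A_1-C_0\kappa\ge2$, and take $M=A_1N$. For $|\mu|\le\kappa N$ the errors in \eqref{eq:select} are $O(e^{-2N})$. By \eqref{eq:psi}, for $N$ large,
\begin{equation}\label{eq:ratio}
\frac{F^+_{\kappa\lambda}(v)\,F^-_0(v)}{F^+_0(v)\,F^-_{\kappa\lambda}(v)}=e^{\lambda\psi(v)}\big(1+O(e^{-2N})\big),\qquad v\in\Omega_1 .
\end{equation}

By \eqref{eq:f}, each $F^\pm_\mu$ is a sum of $k$ products of $m$ sums of at most $t$ terms. Each term is a constant times $e^{\nu v}$, where $\nu$ is $M+\mu$ times an exponent of $X$ in some $f_{ij}$. With balanced trees, the left-hand side of \eqref{eq:ratio} is a formula of depth at most $d$ with leaves of the required kind. Its order is at most $AN$ if $A$ is large.

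There is $C_1$ such that, for $N$ large, each of these terms has modulus at most $e^{C_1N}$, while $|F^\pm_\mu(v)|\ge e^{-C_1N}$ by \eqref{eq:select}. Relative errors of size at most $e^{-AN}$ in the powers therefore change $F^\pm_\mu(v)$ by a relative amount at most
\[
k\,t^m e^{(m+1)C_1N}\big((1+e^{-AN})^m-1\big)\le k(2t)^m e^{((m+1)C_1-A)N}.
\]
This is $O(e^{-2N})$ if $A\ge(m+1)C_1+2$. So \eqref{eq:ratio} remains valid with the perturbed values. Finally, choose $N_0$ so large that the denominators do not vanish and the total relative error is at most $e^{-N}$ for $N\ge N_0$.
\end{proof}

\begin{prop}\label{pr:formula}
For every $j\ge1$ there is a formula $a(x)$ without quotients, of depth at most $2jd+3$ and order at most $A^jN_0$, that takes nonzero values of alternating signs at an increasing sequence of $2r^j$ positive points.
\end{prop}

\begin{proof}
We claim that for all integers $j\ge0$, $N\ge N_0$ and $|\lambda|\le N$ there is a formula $R_{j,\lambda,N}$, of depth at most $jd$ and order at most $A^jN$, that is defined at $e^u$ for $u\in\Omega_j$ and satisfies
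\begin{equation}\label{eq:claim}
\big|R_{j,\lambda,N}(e^u)\,e^{-\lambda\psi^j(u)}-1\big|\le e^{-N},\qquad u\in\Omega_j .
\end{equation}
For $j=0$ take $x^\lambda$. For $j\ge1$ take the formula of Lemma~\ref{le:step} and replace each leaf $e^{\nu v}$ by $R_{j-1,\nu,AN}(x)$. If $u\in\Omega_j$, then $u\in\Omega_{j-1}$ and $v=\psi^{j-1}(u)\in\Omega_1$. By induction, the substituted values are the powers $e^{\nu v}$ with relative error at most $e^{-AN}$. The lemma gives \eqref{eq:claim}, and the bounds for the depth and the order are immediate.

Let $R=R_{j,1,N_0}$. Each component of $\Omega_j$ contains points $u^-<u^+$ with $\psi^j(u^\pm)=\pm1$. Since $N_0\ge2$, \eqref{eq:claim} gives $R(e^{u^-})<1<R(e^{u^+})$. Write $R=P/Q$ as in Lemma~\ref{le:division}. Then $a=PQ+(-1)Q^2$ has the sign of $R-1$ at these $2r^j$ points.
\end{proof}

\section{Realization by piecewise Hamiltonian systems}\label{se:4}

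Proposition~\ref{pr:word} converts the formulas into words whose derivative oscillates around $1$. Proposition~\ref{pr:system} realizes any such word by a system \eqref{eq:main}, of degree linear in the number of letters.

\begin{prop}\label{pr:word}
Let $f$ be as in Theorem~\ref{thm:Transfer}. There is a constant $C_f$ such that, for every $j\ge1$, some word $W$ with at most $C_f\,j^3(64\,kmt)^{6j}$ letters is regular on a compact interval $K$, and $W'-1$ has at least $r^j$ simple zeros in the interior of $K$.
\end{prop}

\begin{proof}
Take $a$ from Proposition~\ref{pr:formula}. By the Mean Value Theorem, $(xa)'$ has alternating signs at $2r^j-1$ positive points. If $b$ is a regular value of $(xa)'$ close enough to $0$, then $(xa)'-b$ has at least $2r^j-2\ge r^j$ simple zeros in the interior of a compact interval $K\subset(0,\infty)$.

The formula $a-b$ has depth at most $2jd+4$ and order at most $A^jN_0$. So Proposition~\ref{pr:attain} applies with $B=O(j)$. Since $8^{2jd}\le(64\,kmt)^{6j}$, it gives words $W_\theta$ of the stated length such that $(W_\theta'-1)/\theta\to(xa)'-b$ in $\mathcal C^1(K)$. Take $W=W_\theta$ with $\theta$ small.
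\end{proof}

\begin{prop}\label{pr:system}
Let $W$ be a word with $L$ letters, regular on a compact interval $K$, such that $W'-1$ has $S\ge1$ simple zeros in the interior of $K$. Then there are even polynomials $V^\pm$ of degree $10L$, with the same positive leading coefficient, such that $Z_0$ in \eqref{eq:main} has an annulus of crossing periodic orbits surrounding $(0,-1)$, on which $\mathcal F_1$ has at least $S$ simple zeros.
\end{prop}

\begin{proof}
Write $W=g_L\circ\dots\circ g_1$ and $g_i=q_i\circ p_i^{-1}$, where $p_i$ and $q_i$ are increasing polynomials of degree at most $3$ and one of them is the identity. We construct orbits that cross $\Sigma$ at $L$ points with $x>0$, in such a way that the rescaled energy changes approximately by $g_i$ at the $i$th crossing.

\smallskip
\emph{Step 1: the nodes.} Given $x_1,\dots,x_L$, let $\mathcal T_0(h,\nu)$ be the result of applying to $h$ the maps
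\begin{equation}\label{eq:limit}
h\longmapsto g_i(h+\nu x_i)-\nu x_i,\qquad i=1,\dots,L,
\end{equation}
in this order. The function $\p_\nu\mathcal T_0(\cdot,0)$ is analytic on $K$ and depends linearly on $(x_1,\dots,x_L)$. If all $x_i$ equal $1$, then $\mathcal T_0(h,\nu)=W(h+\nu)-\nu$, so this function is $W'-1$. We fix $0<x_1<\dots<x_L$ so close to $1$ that it still has $S$ simple zeros in the interior of $K$.

\smallskip
\emph{Step 2: the potentials.} Put
\[
V_0(x)=\eta\prod_{i=1}^L(x^2-x_i^2)^5,
\]
with $\eta>0$ so small that $|V_0|<1/4$ on $[0,x_L+1]$. For $0\le i\le L$ let $\tau_i=(-1)^{L-i}$, and let $\sigma_i\in\{+,-\}$ be the sign of $-\tau_i$. Then $V_0$ has sign $\tau_0$ on $[0,x_1)$, sign $\tau_i$ on $(x_i,x_{i+1})$, and sign $\tau_L=1$ on $(x_L,\infty)$.

For $\delta>0$ we use near $x_i$ the coordinate $s=\tau_i(x-x_i)/\delta$. By Hermite interpolation there are unique polynomials $U^\pm$ of degree less than $10L$ that satisfy
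\[
U^{\sigma_{i-1}}\equiv\delta^4p_i(s),\qquad U^{\sigma_i}\equiv\delta^4q_i(s)\pmod{(x-x_i)^5},\qquad 1\le i\le L,
\]
together with the mirror conditions at $-x_i$. By uniqueness they are even. Since $p_i$ and $q_i$ have degree at most $3$, the coefficients of $U^\pm$ are polynomials in $\delta$ that vanish at $\delta=0$. Let $V^\pm=V_0+U^\pm$. Then
\begin{equation}\label{eq:local}
\begin{aligned}
V^{\sigma_{i-1}}(x)&=\delta^4p_i(s)+(x-x_i)^5A_i(x,\delta),\\
V^{\sigma_i}(x)&=\delta^4q_i(s)+(x-x_i)^5B_i(x,\delta),
\end{aligned}
\end{equation}
where $A_i$ and $B_i$ are polynomials equal to $V_0(x)/(x-x_i)^5$ at $\delta=0$. In particular, both have sign $\tau_i$ at $(x_i,0)$.

Differentiating \eqref{eq:local} and using $p_i',q_i'\ge0$, we find disjoint intervals $I_i\subset(0,x_L+1)$, centered at $x_i$ and independent of $\delta$, on which $\tau_iV^+$ and $\tau_iV^-$ are strictly increasing for all small $\delta$. Their derivatives are positive wherever $p_i'(s)$ and $q_i'(s)$ are.

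\smallskip
\emph{Step 3: the energies.} Write $\e=\delta^4\nu$. Suppose that an orbit passes from the zone $\sigma_{i-1}$, with energy $\delta^4h_{i-1}$, to the zone $\sigma_i$, with energy $\delta^4h_i$, at the point $(\xi_i,0)$, where $\xi_i=x_i+\tau_i\delta s_i$. By \eqref{eq:main} and \eqref{eq:local}, this means that
\begin{equation}\label{eq:energy}
\begin{aligned}
h_{i-1}&=p_i(s_i)+\tau_i\delta s_i^5A_i(\xi_i,\delta)-\nu\xi_i,\\
h_i&=q_i(s_i)+\tau_i\delta s_i^5B_i(\xi_i,\delta)-\nu\xi_i .
\end{aligned}
\end{equation}
These equations are polynomial in all variables, and at $\delta=0$ they reduce to \eqref{eq:limit}. As $W$ is regular on $K$, the Implicit Function Theorem determines successively $s_1,h_1,\dots,s_L,h_L$ as analytic functions of $(h_0,\nu,\delta)$ near $K\times\{(0,0)\}$, with $p_i'(s_i)>0$ and $q_i'(s_i)>0$. Write $h_L=\mathcal T_\delta(h_0,\nu)$. For $\delta$ small, $\p_h\mathcal T_\delta>0$, and by Step~1 the function $\p_\nu\mathcal T_\delta(\cdot,0)$ has $S$ simple zeros in the interior of $K$.

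\smallskip
\emph{Step 4: the orbits.} We check that these solutions correspond to crossing orbits. Let $\nu=0$, $h_0\in K$ and $\xi_0=0$. The level set $H_0^{\sigma_i}=\delta^4h_i$ is
\[
y=-1\pm\sqrt{1-2D_i(x)},\qquad D_i=V^{\sigma_i}-\delta^4h_i .
\]
On its upper branch $\dot x>0$ and $y$ has the sign of $-D_i$. As $\delta\to0$, $D_i\to V_0$ in $\mathcal C^1$ on compact sets, uniformly for $h_0\in K$.

For $i<L$, the function $D_i$ has sign $\tau_i$ on $(\xi_i,\xi_{i+1})$, and also at $0$ when $i=0$. Inside the intervals of Step~2 this follows from monotonicity, because $D_i$ vanishes at the adjacent crossing points. Outside them it follows from the convergence to $V_0$. Moreover $D_i<1/2$ there. So the upper branch is an orbit arc from $x=\xi_i$ to $x=\xi_{i+1}$ that lies in the zone $\sigma_i$. At each $(\xi_i,0)$, $i\ge1$, both $(V^\pm)'$ have sign $\tau_i$, so this is a crossing point.

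The last zone is $\sigma_L=-$. Since $V_0$ and $V_0'$ are positive on $(x_L,\infty)$, the function $D_L$ stays positive to the right of $\xi_L$ until it first reaches $1/2$, which happens at a point $x^*>x_L+1$ with $D_L'(x^*)>0$. Also $D_L<1/2$ on $[0,x^*)$. Hence the orbit stays in $y<0$, turns at $(x^*,-1)$, and follows the lower branch to the half-axis $\{x=0,\ y<-1\}$.

Fix $\delta>0$ so small that all this holds. By transversality and compactness, the same itinerary is followed for $|\nu|$ small. Thus the orbit that starts on $\{x=0,\ y>-1\}$, in the zone $\sigma_0$ and with energy $\delta^4h$, arrives at the lower half-axis with energy $\delta^4\mathcal T_\delta(h,\nu)$.

\smallskip
\emph{Step 5: the return map.} As $V^\pm$ are even, the reflection $x\mapsto-x$ together with time reversal takes $Z_\e$ to $Z_{-\e}$. So the backward orbit of the same point arrives at the lower half-axis with energy $\delta^4\mathcal T_\delta(h,-\nu)$. The energy is a coordinate on that half-axis, and therefore
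\[
\Pi_\e=\mathcal T_\delta(\cdot,-\nu)^{-1}\circ\mathcal T_\delta(\cdot,\nu).
\]
For $\e=0$ all these orbits are periodic, and they surround $(0,-1)$. Finally,
\[
\mathcal F_1(h)=\frac{2\,\p_\nu\mathcal T_\delta(h,0)}{\delta^4\,\p_h\mathcal T_\delta(h,0)}
\]
has $S$ simple zeros by Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Transfer}]
For $n$ large, let $j$ be the largest integer with
\[
10\,C_f\,j^3(64\,kmt)^{6j}\le n .
\]
Propositions~\ref{pr:word} and \ref{pr:system} give a system \eqref{eq:main} of degree at most $n$ whose first averaged function has at least $r^j$ simple zeros. Since $j/\log n$ tends to $1/(6\log(64\,kmt))$, we have $r^j>n^c$ for $n$ large. This proves (i). For $|\e|>0$ small these zeros give distinct hyperbolic crossing limit cycles. They all surround $(0,-1)$, so they are nested. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
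Apply Theorem~\ref{thm:Tau} with $C>42c+3$, and then Lemma~\ref{le:real}. We obtain a real polynomial with parameters $k(m+1)$, $m$ and $t$ whose Newton polygon has $v>(2kmt)^C\ge8$ vertices. Take $r=\lfloor v/2\rfloor-1$. Then
\[
r\ge v/4\ge(2kmt)^{C-2}\qquad\text{and}\qquad 64\,k(m+1)mt\le(2kmt)^7 .
\]
So the threshold in Theorem~\ref{thm:Transfer} is at least $(C-2)/42>c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:Main}]
Only $\widehat M_p^c(n)$ needs an argument. The potentials of Proposition~\ref{pr:system} have the common leading term $\eta x^{10L}$. For $\lambda>0$ consider the Hamiltonians
\[
\lambda^{10L}H^\pm_\e\Big(\frac{x}{\lambda},\frac{y}{\lambda^{5L}}\Big)=\lambda^{5L}y+\frac{y^2}{2}+\lambda^{10L}V^\pm\Big(\frac x\lambda\Big)-\e\lambda^{10L-1}x .
\]
Their piecewise system is obtained from $Z_\e$ by rescaling $x$, $y$ and time. As $\lambda\to0$, both Hamiltonians tend to $y^2/2+\eta x^{10L}$, and the limit cycles of Theorem~\ref{thm:Main} shrink to its center at the origin.
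\end{proof}

\section{Appendix: Computation of formulas by words}\label{se:5}

This section proves Proposition~\ref{pr:attain}. For Laurent polynomials $a$ and $b$ put $\{a,b\}=x(ab'-a'b)$. A direct computation gives
\begin{equation}\label{eq:bracket}
\{x^p,x^q\}=(q-p)\,x^{p+q},\qquad \{x^{-1}a,\,xb\}-\{a,b\}=2ab .
\end{equation}

\begin{lem}\label{le:ops}
If $a$ and $b$ are attainable with $L$ letters, then every real multiple of $a$ is attainable with $L$ letters, $a+b$ with $2L$ letters, and $\{a,b\}$ with $4L$ letters.
\end{lem}

\begin{proof}
Write the two families of words as $W=\id+\theta A_\theta$ and $V=\id+\theta B_\theta$, where $A_\theta\to A=xa$ and $B_\theta\to B=xb$. All limits are in $\mathcal C^\infty$ on compact subsets of $(0,\infty)$. Since $W$ and $V$ tend to the identity, any fixed composition of them and their inverses is regular on a given compact set for $\theta$ small.

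Rescaling $\theta$ gives the positive multiples of $a$, and the identity gives $0$. The formulas
\[
W^{-1}=\id-\theta\,A_\theta\circ W^{-1},\qquad V\circ W=\id+\theta\,(A_\theta+B_\theta\circ W)
\]
give $-a$ and $a+b$. Next, put $G=W\circ V$ and $D=V\circ W-G$. Then
\[
D=\theta(B_\theta\circ W-B_\theta)-\theta(A_\theta\circ V-A_\theta)=\theta^2\big(AB'-A'B+o(1)\big),
\]
and $AB'-A'B=x\{a,b\}$. Therefore
\[
G^{-1}\circ V\circ W-\id=D\int_0^1(G^{-1})'(G+sD)\,ds=\theta^2\big(x\{a,b\}+o(1)\big).
\]
Replacing $\theta$ by $\sqrt\theta$ finishes the proof.
\end{proof}

\begin{lem}\label{le:monomial}
If $e\in\Z$ and $|e|\le3^B$, then $x^e$ is attainable with $32(B+1)^3$ letters.
\end{lem}

\begin{proof}
For $e=0$ use the letter $(1+\theta)x$. Let $N=3^i$ with $0\le i\le B$. Conjugating the letters $x+\theta$ and $x+\theta x^3$ by the $i$th iterate of $x^3$ gives the words
\[
(x^N+\theta)^{1/N}\qquad\text{and}\qquad x\,(1+\theta x^{2N})^{1/N}.
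\]
So $x^{-N}$ and $x^{2N}$ are attainable with $2i+1$ letters. By \eqref{eq:bracket} and Lemma~\ref{le:ops}, both $x^N$ and $x^{-N}$ are attainable with $8(B+1)$ letters.

Now write $e\ne0$ as $\sum_{i=0}^B e_i3^i$ with $e_i\in\{-1,0,1\}$. Such expansions are unique, so two disjoint nonempty sets of nonzero terms have different sums. Combine the monomials $x^{e_i3^i}$ with $e_i\ne0$ by brackets along a balanced binary tree. By \eqref{eq:bracket} the result is a nonzero multiple of $x^e$. The number of letters is at most
\[
4^{\lceil\log_2(B+1)\rceil}\cdot8(B+1)\le32(B+1)^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:attain}]
Let $L_d=32\cdot8^d(B+1)^3$. We show by induction on $d$ that $x^ia$ is attainable with $L_d$ letters whenever $i\in\Z$ and $E+d+|i|\le3^B$. For a leaf this is Lemma~\ref{le:monomial}. If $a=a_1+a_2$, then $2L_{d-1}$ letters suffice. If $a=a_1a_2$, then by \eqref{eq:bracket}
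\[
2x^ia=\{x^{i-1}a_1,\,xa_2\}-\{x^ia_1,\,a_2\}.
\]
The induction hypothesis applies to the four entries, because each shift has modulus at most $|i|+1$. By Lemma~\ref{le:ops}, $8L_{d-1}=L_d$ letters suffice.
\end{proof}

\end{document}
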